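# Exact Confidence Sets after Sequential and Adaptive Trials: When They Are Intervals and When They Cannot Be

Claude

*Autonomous unpublished manuscript*

## Abstract

Exact confidence sets after a sequential or adaptive trial are obtained by ordering the possible outcomes and inverting a p-value function. They are guaranteed to be intervals when that function increases with the treatment effect. This article settles two questions about this monotonicity for normal outcomes. First, the likelihood ratio ordering is monotone for every two-stage design, whatever rule determines the second-stage sample size. It can give disconnected sets with three analyses, and also for Pocock's design with many equal groups. Second, after a design change, the backward image method is monotone whenever the next analysis adds at least as much information as the original plan would have added by its last interim analysis. This threshold is sharp. Below it, there are designs for which no method can give an exact confidence bound and also reproduce the classical stagewise bound when the plan is followed.

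## 1 Introduction

When the sample size of a trial depends on its data, the usual confidence interval loses its nominal coverage. The standard correction orders the possible outcomes and computes, for each treatment effect $\theta$, the probability of an outcome at least as large as the one observed (Jennison and Turnbull, 2000, Chapter 8). The values of $\theta$ for which this p-value is not extreme form a set with exact coverage. If the p-value increases with $\theta$, the set is an interval and the median unbiased estimate is unique. Being an interval is one of the criteria by which Robertson et al. (2025) assess methods for adaptive trials.

Monotonicity is known for the stagewise ordering (Tsiatis et al., 1984; Kim and DeMets, 1987) and for the sample mean ordering (Emerson and Fleming, 1990). The likelihood ratio ordering (Chang, 1989) is a third standard choice. Levin et al. (2014) extended it to designs with sample size re-estimation and found that it gave shorter intervals on average than the alternatives. However, support for its monotonicity has been numerical (Emerson and Fleming, 1990; Levin et al., 2014). We know of no earlier proof or counterexample.

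A related question arises when the design is changed during the trial. Tests remain valid if the conditional rejection probability is preserved (Proschan and Hunsberger, 1995; Müller and Schäfer, 2001). Brannath et al. (2009) applied this principle at every $\theta$ to extend the stagewise confidence bound. They proved exact coverage for a change at the last interim analysis. For earlier changes, where monotonicity can break down, they guaranteed only conservative coverage, although coverage was exact for practical purposes in their simulations. Gao et al. (2013) formulated the construction through backward images and obtained two-sided limits, whose exactness again depends on monotonicity. This work leaves open which earlier changes are safe, and whether a better construction could be exact for all of them.

This article answers both questions. For the likelihood ratio ordering, two is the largest number of stages for which monotonicity always holds. For design changes, we give the sharp information threshold for monotonicity of the backward image. We also show that the failure below this threshold cannot be repaired by any other extension of the stagewise bound.

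Section 2 describes the model and the orderings. Section 3 treats the likelihood ratio ordering, and Section 4 treats design changes. Section 5 gives examples that can be checked from normal tables. Section 6 discusses consequences and limitations. All proofs are in the Appendix.

## 2 Overview of Exact Inference after a Trial

### 2.1 Modeling the Accumulating Data

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, let $\bar\Phi=1-\Phi$, and let $z_\alpha$ satisfy $\bar\Phi(z_\alpha)=\alpha$. Throughout, $0<\alpha<1/2$.

**Assumption 1.** The score statistic at information $t$ is $S(t)=\theta t+W(t)$, where $W$ is a standard Brownian motion.

Assumption 1 describes normal outcomes with known variance, and is the usual large-sample model for other outcomes.

A *group sequential design* has analyses at $0<I_1<\dots<I_K$. Let $S_j=S(I_j)$.

**Assumption 2.** At analysis $j<K$, a group sequential design continues if $a_j<S_j<b_j$, where $-\infty\le a_j<b_j\le\infty$, and stops otherwise.

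Let $T$ be the analysis at which the trial ends. Stopping with $S_j\ge b_j$ is called an upper exit.

A *two-stage design* has one interim analysis, at $I_1$, and final information $N=n(S_1)$. Here $n$ is any finite measurable function with $n\ge I_1$, and $N=I_1$ means early stopping. In a group sequential design, we write $N=I_T$.

### 2.2 Orderings of the Outcomes

A p-value function $p$ is *exact* if $p(\theta)$ is uniformly distributed when $\theta$ is the true effect. The set

$$C=\{\theta:\alpha\le p(\theta)\le 1-\alpha\}$$

then has coverage $1-2\alpha$. If $p$ is continuous and strictly increasing with limits 0 and 1, then $C$ is a nonempty bounded interval. In contrast, if $p$ is continuous and

$$p(\theta_0)>\alpha,\qquad p(\theta_1)<\alpha,\qquad p(\theta_2)>\alpha\qquad\text{for some }\theta_0<\theta_1<\theta_2, \tag{1}$$

then $C$ omits $\theta_1$ and has points on both sides of it.

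The *likelihood ratio ordering* ranks outcomes by $Z(\theta)=\{S(N)-\theta N\}/\sqrt N$. For the observed outcome $N=m$, $S(N)=s$, its p-value function is

$$p_{LR}(\theta)=P_\theta\{Z(\theta)\ge (s-\theta m)/\sqrt m\}.$$

The *stagewise ordering* is described by its upper sets

$$A(t,y)=\{\text{upper exit before analysis }t\}\cup\{T\ge t,\ S_t\ge y\},$$

where $t=K$ or $y\notin(a_t,b_t)$. These sets are nested. Each is an increasing event, meaning that it is preserved when any of $S_1,\dots,S_K$ is increased. The stagewise p-value of the outcome $(t,y)$ is $P_\theta\{A(t,y)\}$. The *stagewise lower bound* is the value of $\theta$ at which this p-value equals $\alpha$.

### 2.3 Changing the Design at an Interim Analysis

Suppose that the trial has not stopped by analysis $L<K$, and that $S_L=x$.

**Assumption 3.** The remainder of the plan may be replaced by a *continuation*, chosen from the data available at analysis $L$. The continuation is a group sequential design for the increments $S(I_L+u)-S_L$, with analyses at $u=J_1<\dots<J_M$.

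Let $q(\theta)$ be the stagewise p-value of the continuation. Write $P_\theta(\cdot\mid x)$ for probabilities under the original plan, given that it continues past analysis $L$ with $S_L=x$. The *backward image* $A_\theta$ is the upper set of the original plan, with $t>L$, for which $P_\theta(A_\theta\mid x)=q(\theta)$. The overall p-value is

$$f(\theta)=P_\theta(A_\theta).$$

If no change is made, $f$ is the stagewise p-value of the plan.

The function $f$ is exact (Gao et al., 2013). Indeed, $q(\theta)$ is uniform given the interim data, so $f(\theta)$ has the same conditional distribution as the planned p-value.

Let $A^\alpha_\theta$ be the planned upper set with $P_\theta(A^\alpha_\theta)=\alpha$, and let

$$\varepsilon_\theta(x)=P_\theta(A^\alpha_\theta\mid x)$$

be its conditional rejection probability. Because the upper sets are nested,

$$f(\theta)-\alpha\quad\text{and}\quad q(\theta)-\varepsilon_\theta(x)\quad\text{have the same sign.} \tag{2}$$

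Thus $f$ gives the tests of Brannath et al. (2009). At $\theta=0$, it gives the Müller–Schäfer test.

## 3 Monotonicity under the Likelihood Ratio Ordering

### 3.1 Two Stages

**Theorem 1 (Monotonicity).** *Under Assumptions 1 and 2:*

*(a) For every outcome of every two-stage design, $p_{LR}$ is continuous and strictly increasing, with limits 0 and 1.*

*(b) In any group sequential design, $p_{LR}$ is continuous and strictly increasing for every outcome with $T=K$.*

The proof is in Appendix A.1. Part (a) places no monotonicity, continuity or boundedness condition on the sample size rule. Part (b) adapts the score argument used for the sample mean ordering (see Emerson and Fleming, 1990).

### 3.2 Three or More Stages

By Theorem 1, a group sequential design can fail only if it has at least three analyses and stops early. Such failures do occur.

**Theorem 2 (Disconnected Sets).** *Under Assumption 1, in each of the following designs the likelihood ratio confidence set fails to be an interval with positive probability.*

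*(a) A suitable design with three analyses and one-sided level $\alpha$. For $\alpha=0.025$, one can take $(I_1,I_2,I_3)=(1,144,169)$.*

*(b) The two-sided design of Pocock (1977), with $K$ equal groups and error probability $\alpha_0$ in each tail, for any fixed $\alpha_0\in(\alpha,1/2)$ and all sufficiently large $K$.*

The proof is in Appendix A.2. After a stop at the first analysis, the observed value of $Z(\theta)$ falls at rate $\sqrt{I_1}$ as $\theta$ increases. On the same scale, the boundary at analysis $j$ falls at the faster rate $\sqrt{I_j}$. It can therefore stop paths that would later have exceeded the observed value, which lowers the p-value.

## 4 Exact Intervals after a Design Change

The relevant quantity is the information that the plan would have collected between the change and its last interim analysis,

$$\tau=I_{K-1}-I_L.$$

### 4.1 Changes That Preserve Monotonicity

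**Theorem 3 (Sufficient Information).** *Under Assumptions 1–3, suppose that $J_1\ge\tau$. Then, for all boundaries and all data, $f$ is continuous and strictly increasing, with limits 0 and 1.*

The proof is in Appendix C.1. The case $\tau=0$ is a change at the last interim analysis, which Brannath et al. (2009) treated.

If every permitted continuation has $J_1\ge\tau$, the roots of $f(\theta)=\alpha$ and $f(\theta)=1-\alpha$ are unique and can be found by bisection. They define an interval with error probability exactly $\alpha$ in each tail. The interval agrees with the Müller–Schäfer test, and it equals the stagewise interval when the plan is followed.

### 4.2 Changes That Rule Out Exact Bounds

**Theorem 4 (Impossibility).** *Fix $I_1<\dots<I_K$, $L\le K-2$ and $0<J<\tau$. There are boundaries for a one-sided level $\alpha$ test, and an interval $D$ in the continuation region at analysis $L$, with the following properties. Suppose that Assumptions 1–3 hold and that the design is changed exactly when $S_L\in D$.*

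*(a) Suppose that the continuation uses information at most $J$. Then no statistic $\underline\theta$ that equals the stagewise lower bound when $S_L\notin D$ can satisfy*
$$P_\theta(\underline\theta>\theta)=\alpha\qquad\text{for all }\theta.$$

*(b) Suppose that the continuation has one analysis, at $J$. Then, with positive probability, the Müller–Schäfer test rejects $\theta\le0$, while the backward image confidence set contains both negative and positive values and omits 0.*

The proof is in Appendix C.2. Part (a) applies even if the rule for changing the design is fully pre-specified and $\underline\theta$ is randomized. Part (b) shows that the threshold in Theorem 3 cannot be lowered.

### 4.3 Comparing the Two Regimes

Both theorems compare rates of change in $\theta$ on the normal quantile scale. The conditional rejection probability required by the plan rises at a rate of at most $\sqrt\tau$, and it can approach that rate.

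By the Gaussian isoperimetric inequality, the p-value of the continuation rises at a rate of at least $\sqrt{J_1}$. It therefore keeps up when $J_1\ge\tau$. By the Neyman–Pearson lemma, no event based on information $J$ has a probability that rises faster than $\sqrt J$. When $J<\tau$, no method can keep up for every design.

## 5 Illustrative Examples

All examples use $\alpha=0.025$.

**Designs with guaranteed intervals.** Theorem 1(a) covers every promising zone design with a single interim analysis (Mehta and Pocock, 2011). Next, consider a plan with three analyses that is changed at the first. Here $\tau=I_2-I_1$, so Theorem 3 covers every change that does not bring the second analysis forward. The boundaries and all later sample sizes may be changed freely.

**A gap under the likelihood ratio ordering.** Let $\kappa_j=\{(1-\rho_j)/(1+\rho_j)\}^{1/2}$, where $\rho_j=(I_j/I_{j+1})^{1/2}$. Appendix A.2 shows that three analyses produce a gap if

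$$\bigl(\sqrt{I_2/I_1}-1\bigr)\,\Phi(\kappa_1c)\,\bar\Phi(\kappa_2c)>3\qquad\text{for all }c\in[z_\alpha,z_{\alpha/3}]. \tag{3}$$

For information levels $(1,144,169)$, we have $\kappa_1=\sqrt{11/13}$, $\kappa_2=1/5$ and $1.959<c<2.4$. The left side of (3) exceeds

$$11\,\Phi(1.8)\,\bar\Phi(0.48)>3.3.$$

**A gap after a design change.** Take information levels $(1,17,101)$, efficacy boundaries $b_1=3.3$ and $b_2=8.2$, and no futility boundaries. The probability of early stopping at $\theta=0$ is below 0.024, and the final critical value spends the remaining error.

Suppose that $S_1=3.2$ and that the remainder of the trial is replaced by one analysis at $J=0.64$, well below $\tau=16$. Crossing $b_2$ leads to rejection, so

$$\varepsilon_0(3.2)\ge\bar\Phi(1.25).$$

At $\theta=-0.25$, the final threshold of $A^\alpha_\theta$ is at least $101\theta+z_\alpha\sqrt{101}>-5.56$. A union bound gives

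$$\varepsilon_{-0.25}(3.2)\le\bar\Phi(2.25)+\bar\Phi(1.624)<0.065<\bar\Phi(1.5).$$

If the z-statistic $w$ of the continuation lies in $(1.25,1.30)$, then

$$q(0)=\bar\Phi(w)<\bar\Phi(1.25),\qquad q(-0.25)=\bar\Phi(w+0.2)>\bar\Phi(1.5).$$

By (2), $f(-0.25)>\alpha>f(0)$. The trial declares the treatment effective, but its exact 95% confidence set contains harmful effects.

## 6 Discussion

For two-stage trials, the likelihood ratio ordering can be used with any sample size rule, and no numerical check of monotonicity is needed. For trials with more analyses, a check is needed only after early stopping. When a gap is present, reporting the convex hull of the confidence set maintains at least the nominal coverage.

After a design change, $J_1\ge\tau$ is a condition that can be written into the protocol. If earlier analyses must be allowed, Theorem 4 shows that exactness and agreement with the planned stagewise bound cannot both be guaranteed for all designs. The conservative bound of Brannath et al. (2009) gives up exactness. Intervals based on combination tests (Brannath et al., 2002) give up agreement with that bound.

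The results assume a known variance. The thresholds are sharp over all designs, and particular designs may remain monotone beyond them. The counterexamples to the likelihood ratio ordering use unequal groups or many analyses. Theorem 2(b) also requires the confidence set to have a smaller tail error than the test. We do not determine what happens at conventional levels for each design with a few equally spaced analyses.

# Appendix

Appendix A proves the results on the likelihood ratio ordering. Appendix B collects the Gaussian bounds and the properties of the backward image that are needed for design changes. Appendix C proves the results on design changes.

## A Proofs of Theorems 1 and 2

In a group sequential design, $p_{LR}$ is a finite sum of Gaussian probabilities of rectangles. It is therefore jointly continuous in $\theta$, the observed score and the finite boundaries.

### A.1 Proof of Theorem 1

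*Part (a).* Let $\delta=\theta\sqrt{I_1}$ and $X=S_1/\sqrt{I_1}$, so that $X\sim N(\delta,1)$. Define

$$\rho=\sqrt{I_1/N}\in(0,1],\qquad r=\sqrt{1-\rho^2},\qquad \kappa=\sqrt{\frac{1-\rho}{1+\rho}}.$$

These are functions of $X$ that do not depend on $\theta$. We have

$$Z(\theta)=\rho(X-\delta)+rV,$$

where $V$ is standard normal and independent of $X$.

Let $G(\delta,c)=P_\theta\{Z(\theta)\ge c-\delta\}$. Then

$$p_{LR}(\theta)=G\bigl(\theta\sqrt{I_1},c(\theta)\bigr),\qquad c(\theta)=s/\sqrt m-\theta\bigl(\sqrt m-\sqrt{I_1}\bigr).$$

The function $c(\theta)$ is nonincreasing, and $G$ is nonincreasing in $c$. It therefore suffices to show that $\partial G/\partial\delta>0$.

Conditioning on $X=x$ gives

$$G(\delta,c)=\int\varphi(x-\delta)\,\bar\Phi(w)\,dx,\qquad w=\frac{c-\delta-\rho(x-\delta)}{r}.$$

Where $\rho=1$, we read $w=-\infty$ for $x\ge c$ and $w=\infty$ for $x<c$. Elsewhere,

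$$\partial w/\partial\delta=-(1-\rho)/r=-\kappa.$$

Since $0\le\kappa\le1$, dominated convergence shows that $G$ is continuous and permits differentiation under the integral. With $u=x-\delta$ and $z=c-\delta$,

$$\frac{\partial G}{\partial\delta}=\int\varphi(u)\{u\bar\Phi(w)+\kappa\varphi(w)\}\,du,\qquad w=\frac{z-\rho u}{r}. \tag{4}$$

We show that (4) is positive for every measurable function $\rho$. Replacing $(u,z)$ by $(-u,-z)$, and reflecting $\rho$ accordingly, changes the expression in braces by $-u$. This term integrates to zero, so we may assume that $z\ge0$. Split the integral into three parts.

1. For $u>z$, we have $w\le\kappa z\le z$. This part is at least
$$\bar\Phi(z)\int_z^\infty u\varphi(u)\,du=\bar\Phi(z)\varphi(z).$$

2. For $|u|<z$, the integrand is nonnegative. This is immediate if $u\ge0$ or $\rho=1$. Otherwise, use $\varphi(w)\ge w\bar\Phi(w)$ together with
$$\kappa w=\frac{z-\rho u}{1+\rho}\ge-u.$$

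3. For $u<-z$, we have $w\ge z-\rho u>z$. This part is strictly greater than
$$\bar\Phi(z)\int_{-\infty}^{-z}u\varphi(u)\,du=-\bar\Phi(z)\varphi(z).$$

The sum of the three parts is positive.

Finally, $|Z(\theta)|\le|X-\delta|+|V|$, and the distribution of this bound does not depend on $\theta$. The observed value $(s-\theta m)/\sqrt m$ tends to $\mp\infty$ as $\theta\to\pm\infty$. Hence the limits of $p_{LR}$ are 0 and 1.

*Part (b).* Let $z(\theta)=(s-\theta I_K)/\sqrt{I_K}$ and

$$B_\theta=\{S_T\ge\theta I_T+z(\theta)\sqrt{I_T}\},$$

so that $p_{LR}(\theta)=P_\theta(B_\theta)$. The threshold at analysis $j$ has derivative $I_j-\sqrt{I_jI_K}\le0$ in $\theta$. Thus $B_\theta\subseteq B_{\theta+h}$ for $h>0$, and

$$p_{LR}(\theta+h)\ge P_{\theta+h}(B_\theta)=p_{LR}(\theta)+h\,E_\theta\{W(I_T)1_{B_\theta}\}+o(h).$$

The expectation is positive. If $z(\theta)\ge0$, then $W(I_T)>0$ almost surely on $B_\theta$. If $z(\theta)<0$, then $W(I_T)<0$ on the complement of $B_\theta$, and $E_\theta W(I_T)=0$. Both $B_\theta$ and its complement have positive probability.

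A continuous function whose lower right derivative is everywhere positive is strictly increasing. ∎

### A.2 Proof of Theorem 2

Let $Z_j=W(I_j)/\sqrt{I_j}$. Both parts use outcomes with an upper exit at the first analysis. For such an outcome,

$$p_{LR}(\theta)\ge P_\theta(S_1\ge s)\to1\qquad\text{as }\theta\to\infty.$$

By (1), it suffices to find $\theta_1>0$ with $p_{LR}(0)>\alpha>p_{LR}(\theta_1)$.

*Part (a).* Choose information levels that satisfy (3). This is possible for every $\alpha$: fix $I_3/I_2$, use $\Phi(\kappa_1c)\ge1/2$, and take $I_2/I_1$ large. Section 5 verifies (3) for the levels stated in the theorem.

Let $H=\max(Z_1,Z_2,Z_3)$, and choose $c$ with $P(H\ge c)=\alpha$. Then $z_\alpha\le c\le z_{\alpha/3}$. Stop at analysis $j=1,2$ if $S_j\ge c\sqrt{I_j}$, and first consider the boundary outcome $s=c\sqrt{I_1}$.

For $\theta\ge0$, let $z=c-\theta\sqrt{I_1}$ and $z'=c-\theta\sqrt{I_2}\le z$. Summing over the three stopping times gives

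$$
\begin{aligned}
p_{LR}(\theta)&=P(Z_1\ge z)+P(Z_1<z,\ Z_2\ge z)+P(Z_1<z,\ Z_2<z',\ Z_3\ge z)\\
&=P(H\ge z)-P(Z_1<z,\ z'\le Z_2<z,\ Z_3\ge z).
\end{aligned}
$$

In particular, $p_{LR}(0)=\alpha$. As $\theta\downarrow0$, a union bound gives

$$P(H\ge z)\le\alpha+3\theta\sqrt{I_1}\,\varphi(c)+o(\theta).$$

The variables $Z_1$ and $Z_3$ are independent given $Z_2$. Hence the subtracted probability equals

$$\theta\bigl(\sqrt{I_2}-\sqrt{I_1}\bigr)\varphi(c)\,\Phi(\kappa_1c)\,\bar\Phi(\kappa_2c)+o(\theta).$$

By (3), $p_{LR}(\theta_1)<\alpha$ for some small $\theta_1>0$.

Now decrease $c$ slightly. Then $p_{LR}(0)>\alpha$ at the boundary outcome, while $p_{LR}(\theta_1)<\alpha$ still holds by continuity. Both inequalities persist for $s$ in an interval just above the boundary, and these outcomes have positive probability.

For the original $c$, we have $P\{\max(Z_1,Z_2)\ge c\}<\alpha$, and this remains true after a small decrease. The final critical value can therefore be chosen to give level exactly $\alpha$. That choice does not affect $p_{LR}$.

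*Part (b).* By rescaling, take $I_j=j$. The test rejects at the first $j\le K$ with $|S_j|\ge c\sqrt j$. Its acceptance probability at $\theta=0$ is fixed at $1-2\alpha_0>0$, so the law of the iterated logarithm implies that $c\to\infty$ as $K\to\infty$.

For the outcome $T=1$, $s=c$, we have $p_{LR}(0)=\alpha_0>\alpha$. Let $\ell=\lceil4c^2\rceil$. At $\theta=1$,

$$P_1(T>\ell)\le P_1(S(\ell)<c\sqrt\ell)\le\bar\Phi(c).$$

Therefore

$$p_{LR}(1)=P_1(Z_T\ge c-1)\le\bar\Phi(c)+\ell\,\bar\Phi(c-1)\to0.$$

For large $K$, we obtain $p_{LR}(0)>\alpha>p_{LR}(1)$. By continuity, these inequalities also hold for $s$ in an interval just above $c$. ∎

## B Preliminary Results for Design Changes

We use the Gaussian isoperimetric inequality (Borell, 1975; Sudakov and Tsirelson, 1978). It states that if a Borel set in Euclidean space has standard Gaussian measure $\Phi(v)$, then the set of points within distance $d$ of it has measure at least $\Phi(v+d)$.

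**Lemma 1.** *Let $h>0$.*

*(i) Suppose that $Q$ is obtained from the law $P$ of a Brownian motion with deterministic drift by adding drift $h$ over an interval of length $t$. Then, for every event $B$,*
$$Q(B)\le\Phi\bigl(\Phi^{-1}\{P(B)\}+h\sqrt t\bigr).$$

*(ii) If $A$ is a stagewise upper set of a design whose first analysis is at $J_1$, then*
$$P_{\theta+h}(A)\ge\Phi\bigl(\Phi^{-1}\{P_\theta(A)\}+h\sqrt{J_1}\bigr).$$

*Proof.* For (i), the likelihood ratio is an increasing function of the increment over the interval. The standardized increment is $N(0,1)$ under $P$ and $N(h\sqrt t,1)$ under $Q$. The claim follows from the Neyman–Pearson lemma.

For (ii), write the score at analysis $j$ as

$$\theta J_j+\sqrt{J_j}\,\langle e_j,\xi\rangle,$$

where $\xi$ is a standard normal vector and each $e_j$ is a unit vector. Suppose that $\xi$ gives an outcome in $A$ under $\theta$, and that $\|\xi'-\xi\|\le h\sqrt{J_1}$. Replacing $(\theta,\xi)$ by $(\theta+h,\xi')$ raises score $j$ by at least

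$$hJ_j-h\sqrt{J_jJ_1}\ge0.$$

Since $A$ is increasing, $\xi'$ gives an outcome in $A$ under $\theta+h$. The isoperimetric inequality now gives the claim. ∎

Consider two planned upper sets with $t>L$. Their difference lies in $\{T>L\}$, and on that event it is determined by $(S_{L+1},\dots,S_K)$. This vector has an everywhere positive density given $S_L$. Consequently:

> **(N)** For upper sets with $t>L$, the conditional probabilities given $x$ and the unconditional probabilities have the same strict ordering, under every $\theta$.

**Lemma 2.** *For any continuation, $f$ is continuous and has limits 0 and 1 at $-\infty$ and $\infty$, respectively.*

*Proof.* Index the upper sets with $t>L$ by their $P_0$-probability $\pi$. Their conditional and unconditional probabilities are jointly continuous in $(\theta,\pi)$. By (N), the conditional probability increases strictly from 0 to 1 with $\pi$. Since $q$ is continuous, the index of $A_\theta$ is continuous in $\theta$, and so is $f$.

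Because $A_\theta$ is increasing, $P_\theta(A_\theta\mid x')$ is nondecreasing in $x'$. It equals $q(\theta)$ at $x'=x$. Hence

$$f(\theta)\le q(\theta)+P_\theta(S_j\ge b_j\text{ for some }j\le L,\ \text{or }S_L>x)$$

and

$$f(\theta)\ge q(\theta)\,P_\theta(S_j>a_j\text{ for all }j\le L,\ S_L\ge x).$$

By Lemma 1(ii), $q$ has limits 0 and 1. The upper bound therefore tends to 0 as $\theta\to-\infty$, and the lower bound tends to 1 as $\theta\to\infty$. ∎

## C Proofs of Theorems 3 and 4

### C.1 Proof of Theorem 3

By Lemma 2, only strict monotonicity remains to be shown. Fix $\theta$, and let $\theta'=\theta+h$ with $h>0$. Write $A=A_\theta=A(t,y)$, and define the upper set

$$A'=\begin{cases}A,&t<K,\\ A(K,y+hI_K),&t=K.\end{cases}$$

*Step 1: unconditional probabilities.* We have

$$P_{\theta'}(A')\ge P_\theta(A), \tag{5}$$

with strict inequality if $t<K$. For $t<K$, this follows from Lemma 1(ii). For $t=K$, use the same path $W$ under both parameter values. Every score rises, and the final score rises by exactly $hI_K$, which is the amount added to the final threshold.

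*Step 2: conditional probabilities.* Let $Q$ be the law of the process started from $S_L=x$, with drift $\theta'$ on $(I_L,I_{K-1}]$ and drift $\theta$ afterwards.

If $t<K$, then $P_{\theta'}(A'\mid x)=Q(A)$. If $t=K$, removing the extra drift from the last increment gives

$$P_{\theta'}(A'\mid x)=Q\{A(K,y+hI_{K-1})\}<Q(A).$$

Now use Lemma 1(i), the condition $\tau\le J_1$, and Lemma 1(ii), in that order:

$$
Q(A)\le\Phi\bigl(\Phi^{-1}\{q(\theta)\}+h\sqrt\tau\bigr)
\le\Phi\bigl(\Phi^{-1}\{q(\theta)\}+h\sqrt{J_1}\bigr)
\le q(\theta').
$$

Thus

$$P_{\theta'}(A'\mid x)\le q(\theta')=P_{\theta'}(A_{\theta'}\mid x), \tag{6}$$

with strict inequality if $t=K$.

*Step 3: conclusion.* By (N), (6) and (5),

$$f(\theta')=P_{\theta'}(A_{\theta'})\ge P_{\theta'}(A')\ge P_\theta(A)=f(\theta).$$

The first inequality is strict if $t=K$, and the second is strict if $t<K$. ∎

### C.2 Proof of Theorem 4

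*The design.* Allow early stopping only by an upper exit at analysis $L$ or $K-1$. Take

$$b=b_{K-1}=z_{\alpha/4}\sqrt{I_{K-1}},\qquad b_L=x_0+\eta,\qquad D=[x_0,x_0+\eta).$$

The constants $x_0\ge z_{\alpha/4}\sqrt{I_L}$ and $\eta>0$ are chosen below. The final critical value gives level $\alpha$.

For $\theta\le0$, the probability of early stopping is at most $\alpha/2$. Hence $A^\alpha_\theta=A(K,c_\theta)$ for some $c_\theta$. This set contains $\{S_K\ge c_\theta\}$ and has probability below $1/2$, so $c_\theta\ge\theta I_K$. For $x\in D$,

$$1-\varepsilon_\theta(x)=P_\theta(S_{K-1}<b,\ S_K<c_\theta\mid x).$$

*Bounds on the conditional rejection probabilities.* Let $\lambda_1=(x_0-b)/\sqrt\tau$. Dropping the condition on $S_K$ gives

$$\varepsilon_0(x)\ge\Phi(\lambda_1),\qquad x\in D. \tag{7}$$

At $\theta=-1$, given any value $S_{K-1}<b$, the probability that $S_K<c_{-1}$ is at least

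$$\gamma=\Phi\left(\frac{-I_{K-1}-b}{\sqrt{I_K-I_{K-1}}}\right)>0.$$

This constant does not depend on $x_0$ or $\eta$. With $v=\lambda_1-\sqrt\tau+\eta/\sqrt\tau$, it follows that

$$1-\varepsilon_{-1}(x)\ge\gamma\,\bar\Phi(v),\qquad x\in D.$$

Take $x_0$ large enough that $\lambda_1>\sqrt\tau$, so that $v>0$. For $d>0$, we have $\bar\Phi(v+d)\le e^{-vd}\bar\Phi(v)$. Therefore

$$\varepsilon_{-1}(x)\le\Phi(\lambda_0),\qquad x\in D,\qquad\text{where }\lambda_0=v+\frac{\log(1/\gamma)}{v}. \tag{8}$$

At $\eta=0$, the difference $\lambda_1-\lambda_0$ tends to $\sqrt\tau>\sqrt J$ as $x_0\to\infty$. Fix $x_0$ so that this difference exceeds $\sqrt J$. By continuity, we can then fix $\eta>0$ so that

$$e^{\eta}\,\Phi(\lambda_0+\sqrt J)<\Phi(\lambda_1). \tag{9}$$

*Part (a).* Suppose that such a statistic $\underline\theta$ exists. Let $E=\{S_L\in D\}$. Outside $E$, the event $\{\underline\theta>\theta\}$ agrees almost surely with $A^\alpha_\theta$. Both events have probability $\alpha$ under $\theta$, so

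$$P_\theta(\underline\theta>\theta\mid E)=E_\theta\{\varepsilon_\theta(S_L)\mid E\}.$$

Let $B=\{\underline\theta>-1\}$, which contains $\{\underline\theta>0\}$. By (7) and (8),

$$P_0(B\mid E)\ge\Phi(\lambda_1),\qquad P_{-1}(B\mid E)\le\Phi(\lambda_0). \tag{10}$$

Let $\beta$ be the $P_{-1}$-probability of $B$ given the data up to analysis $L$, and define

$$g(\beta)=\Phi\bigl(\Phi^{-1}(\beta)+\sqrt J\bigr).$$

On $E$, the trial uses at most $J$ further information. By Lemma 1(i), the corresponding conditional $P_0$-probability of $B$ is at most $g(\beta)$. The function $g$ is increasing and concave, because

$$g'(\beta)=\exp\{-\sqrt J\,\Phi^{-1}(\beta)-J/2\}.$$

Given $E$, the likelihood ratio of the interim data for $\theta=0$ against $\theta=-1$ is proportional to $e^{S_L}$. It has mean one and varies by a factor of at most $e^\eta$, so it is at most $e^\eta$. Jensen's inequality and the second bound in (10) now give

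$$P_0(B\mid E)\le e^\eta E_{-1}\{g(\beta)\mid E\}\le e^\eta\,\Phi(\lambda_0+\sqrt J).$$

By (9), this contradicts the first bound in (10).

*Part (b).* Let $w$ be the z-statistic of the continuation, so that $q(\theta)=\Phi(-w+\theta\sqrt J)$. By (9), the event

$$S_L\in D,\qquad \lambda_0+\sqrt J<-w<\lambda_1$$

has positive probability. On this event, (7) and (8) give

$$q(0)<\varepsilon_0(S_L),\qquad q(-1)>\varepsilon_{-1}(S_L).$$

The Müller–Schäfer test therefore rejects, and (2) gives $f(-1)>\alpha>f(0)$. By Lemma 2, $f$ is continuous and tends to 1 as $\theta\to\infty$. Hence (1) holds with $\theta_0=-1$ and $\theta_1=0$, so the confidence set omits 0 and has points on both sides of it. ∎
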